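\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\IndCoh}{\mathrm{IndCoh}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\GStk}{\mathrm{GStk}}
\newcommand{\indGStk}{\mathrm{indGStk}}
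\newcommand{\PrL}{\mathcal{P}\mathrm{r}^{\mathrm{L}}}
\newcommand{\LFun}{\mathrm{LFun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\cHom}{\mathscr{H}\!om}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}

\begin{document}
\title{Ind-coherent sheaves without coherence hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cautis and Williams established the main compatibilities of ind-coherent sheaf theory on coherent ind-geometric stacks. We extend them to all ind-geometric stacks. In particular, $!$-pullback along an ind-proper, almost finitely presented morphism is continuous and commutes with every pushforward, and continuity after base change characterizes almost finite presentation. We also show that ind-coherent sheaves on a locally coherent stack form a dualizable category, which need not be compactly generated.
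\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ind-geometric stacks were introduced by Cautis and Williams \cite{CW} as a foundation for their work on Coulomb branches \cite{CW2}, where the relevant spaces are both derived and of infinite type. To every such stack $X$ they attach a presentable stable category $\IndCoh(X)$. When $X$ is coherent they identify this with the ind-completion of $\Coh(X)$, and they prove their main results on $!$-pullback and sheaf Hom by testing on coherent sheaves. These results therefore assume that the stacks involved are coherent. Since coherence is not stable under fiber products, it must be assumed separately for each product and fiber product that appears.

We show that these assumptions can be dropped, and that no boundedness condition is needed in their place. For $!$-pullback one can also drop reasonableness of the stacks and all conditions on cohomological dimension. The one finiteness condition that remains is almost finite presentation of the morphism, and we show that it is necessary.

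\subsection{Technical overview}

In \cite{CW} ind-coherent pushforward is defined for morphisms of ind-finite cohomological dimension. In Section \ref{sec:indcoh} we extend it to all morphisms, and extend external products to all pairs of sheaves. Our main result then concerns a Cartesian square
\begin{equation}\label{eq:square}
\begin{CD}
X' @>{f'}>> Y'\\
@V{h'}VV @VV{h}V\\
X @>{f}>> Y
\end{CD}
\end{equation}
of arbitrary ind-geometric stacks over a Noetherian base $k$.

\begin{Theorem}\label{thm:main}
Let $f: X \to Y$ be an ind-proper morphism of ind-geometric stacks. If $f$ is almost finitely presented, then the following hold.
\begin{enumerate}
\item The functor $f^!: \IndCoh(Y) \to \IndCoh(X)$ is continuous.
\item For every $h$, the Beck--Chevalley map $h'_* f'^! \to f^! h_*$ is an isomorphism.
\item For every $h$ of finite Tor-dimension, the Beck--Chevalley map $h'^* f^! \to f'^! h^*$ is an isomorphism.
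\item Suppose $k$ is an ordinary ring of finite global dimension. For every ind-geometric stack $Z$ and every $\cF \in \IndCoh(Z)$, the Beck--Chevalley map $f^!(-) \boxtimes \cF \to (f \times \id_Z)^!(- \boxtimes \cF)$ is an isomorphism.
\end{enumerate}
Conversely, if $f'^!$ is continuous whenever $Y'$ is a truncated affine scheme, then $f$ is almost finitely presented.
\end{Theorem}

In \cite{CW}, (1) is proved for coherent $X$ and $Y$ (Prop.\ 6.6), and (2) is proved when all four stacks are coherent and $h$ is of ind-finite cohomological dimension (Prop.\ 6.8). Claim (3) is proved there for bounded below sheaves on geometric stacks (Cor.\ 6.5), and (4) when $\cF$, $X$, $Y$, $X \times Z$, and $Y \times Z$ are coherent (Prop.\ 7.35). In Section \ref{sec:hom} we likewise remove the coherence hypotheses from the results of \cite{CW} on sheaf Hom. Variants for sheaves satisfying boundedness conditions are stated without full proofs in \cite[Props.\ 6.9, 7.36, 7.49, 7.53, 7.55]{CW}. The isomorphisms asserted there are special cases of ours.

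The proof of (1)--(4) has a categorical part and a geometric part. The categorical part replaces compact generation by a universal property of $\IndCoh(X)$, which reduces questions about right adjoints to bounded below sheaves (Section \ref{sec:anti}). The geometric part deals with stacks that are not reasonable. There $X$ may have no presentation whose terms are almost finitely presented over $Y$, and we can only approximate it by such objects over a flat cover of $Y$. Flat pullback is not conservative on $\IndCoh$, so this does not suffice by itself. We show that the approximations can be made to have bounded relative dimension (Section \ref{sec:approx}), which gives the bounds needed for descent.

Our second result concerns the equivalence $\IndCoh(X) \cong \Ind(\Coh(X))$ itself \cite[Prop.\ 5.30]{CW}. Coherence of a geometric stack consists of two conditions: that it has a flat cover by a coherent ring (local coherence), and that $\QCoh(X)^\heartsuit$ is compactly generated. The first already implies dualizability.

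\begin{Theorem}\label{thm:dual}
Let $X$ be an ind-geometric stack which has a reasonable presentation with locally coherent terms. Then $\IndCoh(X)$ is dualizable in $\PrL$. If $X$ is moreover truncated and geometric, then $\IndCoh(X)$ is compactly generated if and only if $X$ is coherent.
\end{Theorem}

Three examples show the limits of these statements. Without almost finite presentation, Theorem \ref{thm:main}(2) fails for a closed immersion of ordinary affine schemes (Example \ref{ex:bc}). A locally coherent stack need not be coherent (Example \ref{ex:betti}). Without local coherence, $\IndCoh(X)$ need not be dualizable (Example \ref{ex:nondual}). We do not decide whether continuity of $f^!$ alone, without its base changes, implies that $f$ is almost finitely presented.

\subsection{Relations to existing literature}

The closest antecedent is \cite{CW}, whose results on quasi-coherent sheaves we use throughout. Its companion \cite{CWtm} proves (3) for coherent, ind-tamely presented stacks. It also allows certain $h$ of infinite Tor-dimension, which we do not consider. In ind-finite type, (2) goes back to \cite[Prop.\ 2.9.2]{GR14}. Raskin \cite[Sec.\ 6]{Ras20} treats reasonable ind-schemes by ind-completing $\Coh(X)$, which in general gives a different category. The link between continuity of quasi-coherent $!$-pullback and finiteness of a proper map of schemes is studied in \cite{LN07}.

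Anticompletion is due to Lurie \cite[Sec.\ C.5.5]{SAG}, and generalizes the homotopy category of injectives studied in \cite{Kra05,Kra15,Sto14}. Proposition \ref{prop:univ} is a version for t-structures of the description of that category as a presentable stable envelope, as in Efimov \cite{Efi26}. Efimov also proves that it is dualizable for any coherently assembled abelian category, and gives sheaves on locally compact Hausdorff spaces as examples. What Theorem \ref{thm:dual} adds is that dualizability descends from a coherent ring along an arbitrary flat cover of a derived stack. Dualizability of a different version of $\IndCoh$, on Noetherian algebraic stacks, is studied in \cite{Ste25}.

Section \ref{sec:approx} uses Noetherian approximation for algebraic spaces \cite{Ryd15}, extended to truncated spectral spaces by the usual induction on the Postnikov tower. The fiber product in Lemma \ref{lem:key} adapts the classical construction of coherent subsheaves on a Noetherian stack (compare \cite[Prop.\ 9.5.2.3]{SAG}). The square-zero ring in Examples \ref{ex:bc} and \ref{ex:nondual} is a familiar test case for non-coherent phenomena.

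\section{Conventions}\label{sec:conv}

We follow the conventions of \cite{CW}, whose numbering is that of the revised arXiv version. We recall them here along with the results we use most often.

\begin{itemize}
\item Categories are $\infty$-categories, t-structures are indexed cohomologically, and $\Hom$ denotes the mapping spectrum. Rings are connective $E_\infty$-algebras over a fixed Noetherian ring $k$. A functor is continuous if it preserves filtered colimits.

\item A \emph{t-category} is a presentable stable category $\sC$ with an accessible, right complete t-structure compatible with filtered colimits. An exact functor $F$ on $\sC$ or $\sC^+$ is \emph{almost continuous} if it preserves filtered colimits in $\sC^{\geq 0}$. If its target has a t-structure, $F$ is \emph{left bounded} if it takes $\sC^{\geq 0}$ into degrees $\geq m$ for some $m$, and \emph{bounded} if the dual condition also holds.

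\item We say $\sC$ is \emph{left anticomplete} if $\LFun^b(\sC,\sD) \cong \LFun^b(\sC,\widehat{\sD})$ for all t-categories $\sD$. Here $\widehat{\sD}$ is the left completion and $\LFun^b$ denotes bounded colimit-preserving functors. Left completion is an equivalence from left anticomplete to left complete t-categories \cite[Prop.\ 5.9]{CW}.

\item A \emph{geometric stack} is an fpqc stack with affine diagonal and a flat cover by some $\Spec A$. It is truncated if $A$ can be taken truncated. We write $\GStk^+ \subset \GStk$ for the resulting categories. Algebraic spaces are spectral, quasi-compact, and separated.

\item An \emph{ind-geometric stack} is a convergent stack with a presentation $X \cong \colim X_\al$ as a filtered colimit of truncated geometric stacks along closed immersions. The presentation is \emph{reasonable} if these immersions are almost finitely presented. Ind-geometric stacks form a category $\indGStk$ closed under fiber products and under filtered colimits along ind-closed immersions. Such colimits are computed pointwise on truncated rings, and are preserved by $\Map(Z,-)$ for $Z \in \GStk^+$ \cite[Props.\ 3.28, 4.18, 4.21]{CW}.

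\item A morphism is \emph{ind-proper} (resp.\ an \emph{ind-closed immersion}) if the maps it induces between terms of presentations are proper (resp.\ closed immersions). It is \emph{almost finitely presented} if
\begin{equation}\label{eq:afp}
\colim X(R_j) \to X(R) \times_{Y(R)} \colim Y(R_j)
\end{equation}
is an isomorphism for every $n$ and every filtered colimit $R \cong \colim R_j$ of $n$-truncated rings. These classes are stable under base change.

\item For geometric $X$, $\IndCoh(X)$ is the left anticomplete t-category with left completion $\QCoh(X)$, so $\IndCoh(X)^+ \cong \QCoh(X)^+$. For ind-geometric $X$ it is the left anticomplete t-category $\colim \IndCoh(X_\al)$, the colimit taken in $\PrL$. More generally, $\IndCoh$ preserves filtered colimits along ind-closed immersions \cite[Props.\ 5.19, 5.21, 5.27]{CW}. For ind-proper $f$ we write $f^!$ for the right adjoint of $f_*$.

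\item We use freely that Beck--Chevalley maps are compatible with pasting of squares. The following hold for quasi-coherent sheaves on geometric stacks.
\begin{enumerate}
\item[(Q1)] Pushforward is almost continuous, and on bounded below sheaves it commutes with pullback of finite Tor-dimension. Proper pushforward is bounded and commutes with all pullbacks \cite[Props.\ 3.7, 3.8, 3.14, 3.19]{CW}.
\item[(Q2)] If $f$ is proper and almost finitely presented, $f^!$ is almost continuous, and on bounded below sheaves it commutes with pullback of finite Tor-dimension \cite[Props.\ 6.1, 6.2]{CW}.
\item[(Q3)] Let $k$ be ordinary of global dimension $e$. Then external products of sheaves in degrees $\geq 0$ lie in degrees $\geq -e$. On bounded below sheaves they commute with pushforward, and with $f^!$ for $f$ as in (Q2) \cite[Props.\ 7.9, 7.11, 7.12]{CW}.
\end{enumerate}
\end{itemize}

\section{Anticompletion}\label{sec:anti}

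This section contains the categorical part of the argument. The main points are a universal property which involves no t-structure on the target (Proposition \ref{prop:univ}) and a criterion for continuity of right adjoints (Proposition \ref{prop:cont}).

\subsection{The universal property}\label{sec:univ}

\begin{Proposition}\label{prop:univ}
Let $\sC$ be a left anticomplete t-category and $\sD$ a presentable stable category. Then restriction is an equivalence from $\LFun(\sC,\sD)$ to the category of exact, almost continuous functors $\sC^+ \to \sD$.
\end{Proposition}

In particular, a transformation between colimit-preserving functors on $\sC$ is an isomorphism if it is one on $\sC^+$.

We will use the following notation. Choose a regular cardinal $\kappa$ such that $\sC$ is $\kappa$-compactly generated and its $\kappa$-compact objects are closed under truncation. Let $\sB \subset \sC$ consist of the bounded $\kappa$-compact objects. Then $\sE := \Ind(\sB)$ is a t-category with $\sE^{\leq 0} = \Ind(\sB^{\leq 0})$ and $\sE^{\geq 0} = \Ind(\sB^{\geq 0})$ \cite[Lem.\ C.2.4.3]{SAG}. The inclusion of $\sB$ extends to a t-exact functor $q: \sE \to \sC$. Its right adjoint $r$ is left t-exact and preserves $\kappa$-filtered colimits.

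\begin{proof}[Proof of Proposition \ref{prop:univ}]
The counit $qr(M) \to M$ is an isomorphism for $M \in \sB$. It is therefore one for bounded $M$, since these are $\kappa$-filtered colimits of objects of $\sB$. If $M \in \sC^+$, its cofiber agrees with the cofiber for $\tau^{\geq n}M$, which lies in $\sC^{\geq n-1}$. As $n$ is arbitrary, the counit is an isomorphism on $\sC^+$.

Let $\sK \subset \ker q$ be the localizing subcategory generated by $\sE^+ \cap \ker q$. By right completeness it is generated by $\sE^\heartsuit \cap \ker q$, hence by the set of quotients of objects of $\sB^\heartsuit$ killed by $q$. Let $p: \sE \to \sQ := \sE/\sK$ be the localization, $p^R$ its right adjoint, and $\bar q: \sQ \to \sC$ the induced functor. For $E \in \sE^+$ the unit $E \to rq(E)$ has cofiber in $\sK$ and target right orthogonal to $\sK$. Thus $p^Rp(E) \cong rq(E)$, and $p^Rp$ is left t-exact.

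It follows that the essential images $p(\sE^{\leq 0})$ and $p(\sE^{\geq 1})$ are orthogonal, so they define a t-structure for which $p$ is t-exact. Every diagram in $\sQ$ lifts to $\sE$. Hence truncation in $\sQ$ is continuous, and every $Q \in \sQ$ is the colimit of the $\tau^{\leq n}Q$. So $\sQ$ is a t-category, and $\bar q$ restricts to a t-exact equivalence $\sQ^+ \cong \sC^+$ with inverse $pr$.

Next we show that $\sQ$ has the stated universal property. Let $F: \sC^+ \to \sD$ be exact and almost continuous, and let $\widetilde F: \sE \to \sD$ be the continuous extension of $F|_{\sB}$. Since $\sE^{\geq n} = \Ind(\sB^{\geq n})$, the natural map $\widetilde F \to Fq$ on $\sE^+$ is an isomorphism. Thus $\widetilde F$ kills $\sK$ and descends to $\sQ$, and the restriction of the descended functor to $\sQ^+ \cong \sC^+$ is $\widetilde F r \cong Fqr \cong F$. Conversely, a colimit-preserving functor on $\sQ$ is recovered by this construction from its restriction to $\sB$. Both identifications are natural, which gives the desired equivalence.

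Finally, $\sQ^{\leq 0}$ is generated under colimits by bounded objects. So if $\sD$ is a t-category, $\LFun^b(\sQ,\sD)$ is the category of bounded, almost continuous functors $\sQ^+ \to \sD^+$. This is unchanged when $\sD$ is replaced by $\widehat{\sD}$, hence $\sQ$ is left anticomplete. Since $\bar q$ induces an equivalence of left completions, it is an equivalence.
\end{proof}

\begin{Lemma}\label{lem:sumprod}
Let $\{N_n\}$ be a family of objects of a left anticomplete t-category. Suppose that for each bounded $M$ we have $\pi_0\Hom(M,N_n) = 0$ for all but finitely many $n$. Then $\bigoplus N_n \cong \prod N_n$.
\end{Lemma}
\begin{proof}
Testing against $\sB$ shows that $\bigoplus r(N_n) \cong \prod r(N_n) \cong r(\prod N_n)$. By the preceding proof $q$ is a localization, so $qr \cong \id$, and we conclude by applying $q$.
\end{proof}

\subsection{Right adjoints}

\begin{Proposition}\label{prop:cont}
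Let $F: \sC \to \sD$ be a left bounded, colimit-preserving functor between left anticomplete t-categories. If its right adjoint $G$ is almost continuous, then $G$ is continuous.
\end{Proposition}
\begin{proof}
Write $u$ for the unit. By Proposition \ref{prop:univ}, $G|_{\sD^+}$ extends to a colimit-preserving functor $G'$, and the restriction of the counit to $\sD^+$ extends to $\epsilon': FG' \to \id$. Let $\theta: G' \to G$ be adjoint to $\epsilon'$. It is an isomorphism on $\sD^+$. Since $F(\sC^+) \subset \sD^+$, the transformation $(\theta F)^{-1} \circ u$ is defined on $\sC^+$, and it extends to $u': \id \to G'F$.

The composite $\epsilon' F \circ Fu'$ is the identity on $\sC^+$, hence everywhere. By adjunction, $\theta F \circ u' \cong u$ on all of $\sC$. Therefore
\[ \theta \circ G'\epsilon' \circ u'G' \;\cong\; G\epsilon' \circ \theta FG' \circ u'G' \;\cong\; G\epsilon' \circ uG' \;\cong\; \theta. \]
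So $G'\epsilon' \circ u'G'$ is the identity on $\sD^+$, hence everywhere. Thus $G'$ is right adjoint to $F$.
\end{proof}

The following facts are standard.

\begin{Lemma}\label{lem:colim}
Let $\sC \cong \colim \sC_s$ be a filtered colimit in $\PrL$ with structure functors $i_s$.
\begin{enumerate}
\item We have $\colim i_s i_s^R \cong \id$.
\item Let $F: \sC \to \sD$ be the colimit of a diagram of morphisms $F_s: \sC_s \to \sD_s$ in $\PrL$. Suppose the right adjoints $F_s^R$ preserve colimits and commute with the transition functors via the Beck--Chevalley maps. Then $F^R$ preserves colimits and commutes in the same way with the structure functors.
\end{enumerate}
\end{Lemma}
\begin{proof}
The first claim is \cite[Lem.\ 5.23]{CW}. For the second, pass to right adjoints and apply \cite[Cor.\ 4.7.4.18]{HA} to the limit $F^R \cong \lim F_s^R$.
\end{proof}

\begin{Lemma}\label{lem:dev}
Let $\sC$ be a stable category with a t-structure, and $\Phi: \sC^+ \to \sD$ a left bounded exact functor to a t-category. Suppose each $M \in \sC^{\geq 0}$ admits a map $M \to M'$ with cofiber in $\sC^{\geq 0}$ and $\Phi(M') \cong 0$. Then $\Phi \cong 0$.
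\end{Lemma}
\begin{proof}
We have $\Phi(M) \cong \Phi(M'/M)[-1]$. So if $\Phi(\sC^{\geq 0}) \subset \sD^{\geq m}$, then $\Phi(\sC^{\geq 0}) \subset \sD^{\geq m+1}$. The claim follows by induction and right completeness.
\end{proof}

We will apply this to the unit $\cG \to \pi_*\pi^*\cG$ of a flat cover $\pi: \Spec A \to Y$. For $\cG$ in degrees $\geq 0$ its cofiber is in degrees $\geq 0$, because the unit becomes split injective after applying $\pi^*$.

\section{Ind-coherent sheaves}\label{sec:indcoh}

We now extend the two operations of \cite{CW} whose definitions were restricted by boundedness conditions. We write $\Corr(-)_{all,ftd}$ for the category of correspondences whose backward arrow is of finite Tor-dimension.

\subsection{Pushforward}

\begin{Proposition}\label{prop:push}
The functor $\IndCoh$ of \cite[Def.\ 5.16]{CW} extends to a functor
\[ \IndCoh: \Corr(\indGStk)_{all,ftd} \to \PrL. \]
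Every pushforward is left t-exact. On bounded below sheaves on geometric stacks, pushforward and pullback agree with the quasi-coherent functors.
\end{Proposition}
\begin{proof}
By (Q1), the categories $\QCoh(X)^+$ form a functor on $\Corr(\GStk)_{all,ftd}$ \cite[(3.13)]{CW}, whose values on morphisms are left bounded and almost continuous. By Proposition \ref{prop:univ}, such functors $\sC^+ \to \sD^+$ are the same as left bounded colimit-preserving functors $\sC \to \sD$ when $\sC$ and $\sD$ are left anticomplete. We thus obtain a $\PrL$-valued functor $X \mapsto \IndCoh(X)$ on $\Corr(\GStk)_{all,ftd}$.

Restrict it to truncated stacks and left Kan extend to $\Corr(\indGStk)_{all,ftd}$. By \cite[Prop.\ 5.6]{CW} the value at $X$ is the colimit over $\GStk^+_{/X}$, in which any presentation of $X$ is cofinal. This value is therefore $\colim \IndCoh(X_\al)$, so the natural map from the Kan extension defined in \cite{CW} is an isomorphism. On non-truncated geometric stacks we recover the functor of the first paragraph by \cite[Prop.\ 5.27]{CW}.

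Left t-exactness follows from the geometric case, since $\cG \cong \colim i_{\al*}i_\al^!\cG$, the $i_{\al*}$ are t-exact, and the $i_\al^!$ are left t-exact.
\end{proof}

\subsection{External products}

\begin{Proposition}\label{prop:ext}
Suppose $k$ is an ordinary ring of finite global dimension. Then the functor of Proposition \ref{prop:push} has a lax symmetric monoidal structure
\[ \boxtimes: \IndCoh(X) \otimes \IndCoh(Z) \to \IndCoh(X \times Z), \]
which agrees with the quasi-coherent external product on bounded below sheaves on truncated geometric stacks.
\end{Proposition}
\begin{proof}
Let $\sS$ be the category of pairs $(X,\cF)$ with $X \in \GStk^+$ and $\cF \in \QCoh(X)^+$. A morphism $(X,\cF) \to (Y,\cG)$ consists of $f: X \to Y$ and $f^*\cG \to \cF$. By (Q3), external products make $\sS$ symmetric monoidal over $\GStk^+$.

The projection $\sS \to \GStk^+$ is a coCartesian fibration via pushforward, and has Cartesian lifts of morphisms of finite Tor-dimension. These satisfy the Beck--Chevalley condition by (Q1). Consider the category of correspondences in $\sS$ whose backward arrow is such a Cartesian lift. By Barwick's unfurling construction it is a coCartesian fibration over $\Corr(\GStk^+)_{all,ftd}$, classified by the fiberwise opposite of $\QCoh^+$ \cite{Bar17,CLR25}. This fibration is a symmetric monoidal functor, and by (Q3) products of coCartesian morphisms are coCartesian. Hence $\QCoh^+$ is lax symmetric monoidal.

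Its structure functors are jointly left bounded, and almost continuous in each variable. Applying Proposition \ref{prop:univ} in each variable, they extend uniquely to a lax symmetric monoidal structure on the $\PrL$-valued functor $\IndCoh$ on $\Corr(\GStk^+)_{all,ftd}$. The tensor product of $\PrL$ preserves colimits in each variable, and the product of presentations of $X$ and $Z$ is a presentation of $X \times Z$. The structure therefore passes to the left Kan extension \cite[Prop.\ 7.21]{CW}.
\end{proof}

For coherent $\cF$ the functor $- \boxtimes \cF$ is that of \cite[Def.\ 7.29]{CW}, since both are obtained from the quasi-coherent product by anticompleting and taking colimits. Proposition \ref{prop:ext} extends \cite[Prop.\ 7.24]{CW}, which treats locally Noetherian stacks.

\section{Ind-proper morphisms}\label{sec:approx}

This section contains the geometric part of the argument. We fix a truncated geometric stack $Y$ and a flat cover $U = \Spec A \to Y$, and indicate base change to $U$ by a subscript. The \emph{relative dimension} of a proper morphism is the largest dimension of a fiber.

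\begin{Definition}\label{def:approx}
An ind-proper morphism $X \to Y$ is \emph{$d$-approximable} if $X$ has a presentation $\colim Z_s$ with the following properties.
\begin{enumerate}
\item Each $Z_s \to Y$ has relative dimension $\leq d$.
\item For each $s$ and all large $n$, the map $Z_{s,U} \to X_U$ factors over $U$ through $\tau_{\leq n}W$, for some proper, almost finitely presented $W \to U$ of relative dimension $\leq d$.
\end{enumerate}
\end{Definition}

\begin{Proposition}\label{prop:approx}
If $X \to Y$ is ind-proper and almost finitely presented, then $X$ is a colimit of ind-closed immersions $X^{(0)} \to X^{(1)} \to \cdots$ with $X^{(d)} \to Y$ $d$-approximable.
\end{Proposition}

\subsection{Proper algebraic spaces}

\begin{Lemma}\label{lem:dim}
\begin{enumerate}
\item Let $\{Z_i\}$ be a cofiltered family of closed subspaces of a proper algebraic space over $U$. If their intersection has relative dimension $\leq d$, then so does $Z_i$ for all large $i$.
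\item A proper morphism of geometric stacks of relative dimension $\leq d$ has cohomological dimension $\leq d$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (1), the locus in $U$ over which $Z_i$ has fibers of dimension $>d$ is closed by properness. Since fibers are Noetherian, these loci have empty intersection. As $U$ is quasi-compact, one of them is empty.

For (2), we may assume the target is affine and the source $Z$ and target are classical \cite[Lem.\ A.1.6]{HLP23}. By \cite[Thm.\ D]{Ryd15}, $Z$ is a limit along closed immersions of proper, finitely presented spaces. By (1) we may then assume $Z$ is finitely presented. It is then pulled back from a proper space over a Noetherian base, which we may shrink so that all fibers have dimension $\leq d$. There the claim follows from the theorem on formal functions, and it persists under base change.
\end{proof}

\begin{Lemma}\label{lem:noeth}
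A truncated algebraic space $Z$ which is proper over $U$ is a cofiltered limit, along closed immersions, of proper, almost finitely presented algebraic spaces $W_i$ over $U$.
\end{Lemma}
\begin{proof}
We first show by induction that $\tau_{\leq m}Z$ has an affine morphism to an algebraic space almost finitely presented over $k$. For $m = 0$ this is \cite[Thm.\ D]{Ryd15}. Suppose $p: \tau_{\leq m-1}Z \to V_0$ is such a morphism. The space $\tau_{\leq m}Z$ is the square-zero extension classified by a map $L_{\tau_{\leq m-1}Z/k} \to M[m+1]$, where $M = H^{-m}(\cO_Z)$ \cite[Sec.\ 7.4.1]{HA}. Since $L_{V_0/k}$ is almost perfect, the induced map $L_{V_0/k} \to p_*M[m+1]$ factors through $N[m+1]$ for a coherent subsheaf $N \subset p_*M$. Let $V_1$ be the corresponding square-zero extension of $V_0$. It is Noetherian with the same classical truncation as $V_0$, hence is almost finitely presented \cite[Prop.\ 7.2.4.31]{HA}. By construction $p$ extends to an affine morphism $\tau_{\leq m}Z \to V_1$.

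Taking a product with $U$, we obtain an affine $U$-morphism $Z \to V$ with $V$ almost finitely presented over $U$. The category $\QCoh(V)^{\leq 0}$ is compactly generated by connective perfect complexes \cite[Prop.\ 9.6.1.2]{SAG}. Since $\tau_{\leq 0}Z$ is of finite type, we may replace $V$ by $\Spec_V \Sym(P)$ for such a complex $P$ and assume that $Z \to V$ is a closed immersion.

Now $\cO_Z$ is the filtered colimit of the compact connective $\cO_V$-algebras $\cB$ mapping to it, and these are locally of finite presentation. Those whose unit is surjective on $H^0$ are cofinal. Indeed, given $\cB$, write the fiber of $\cB \to \cO_Z$ as a filtered colimit of connective perfect complexes $P$. The compact algebras $\cB \otimes_{\Sym(P)} \cO_V$ map to $\cO_Z$, and their $H^0$ have colimit $H^0(\cO_Z)$. As $H^0(\cB)$ is of finite type, one of them has surjective unit.

Thus $Z$ is the limit of almost finitely presented closed subspaces $W_i$ of $V$. These are proper over $U$ for large $i$ by \cite[Thm.\ C(ii)]{Ryd15}.
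\end{proof}

\subsection{Approximation over a flat cover}

Let $X \to Y$ be as in Proposition \ref{prop:approx}, with presentation $X \cong \colim X_\al$. Let $\sS_d$ be the category of truncated geometric stacks $Z$ with a closed immersion $Z \to X$ such that $Z \to Y$ has relative dimension $\leq d$.

Suppose $\cB$ is a bounded below, not necessarily connective, commutative algebra in $\QCoh(X_\al)$. We write
\[ \cB^\circ := \tau^{\leq 0}\cB \times_{H^0(\cB)} \mathrm{im}\big(H^0(\cO_{X_\al}) \to H^0(\cB)\big). \]
This is a truncated connective algebra with a map to $\cB$, and $\Spec \cB^\circ \to X_\al$ is a closed immersion. If $\cB \cong \cO_Z$ for a truncated closed substack $Z$, then $\cB^\circ \cong \cB$.

\begin{Lemma}\label{lem:key}
Let $Z \in \sS_d$ be $n$-truncated. Then there is a morphism $Z \to Z^+$ in $\sS_d$ such that $Z_U \to Z^+_U$ factors over $U$ through $\tau_{\leq n}W$, for some proper, almost finitely presented $W \to U$ of relative dimension $\leq d$.
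\end{Lemma}
\begin{proof}
Write $Z_U \cong \lim W_i$ as in Lemma \ref{lem:noeth}, so that also $Z_U \cong \lim \tau_{\leq n}W_i$. By Lemma \ref{lem:dim} we may assume each $W_i$ has relative dimension $\leq d$. We claim that
\[ \colim \Map_U(\tau_{\leq n}W_i, X_U) \cong \Map_U(Z_U,X_U). \]
If the $W_i$ are affine this is the condition \eqref{eq:afp}. In general, pull back the Cech nerve of an affine \'etale cover of one $W_i$. The values of $X_U$ on $n$-truncated rings are uniformly truncated spaces \cite[Prop.\ 3.28]{CW}, so the resulting totalizations commute with filtered colimits.

Hence, after discarding some indices and choosing $\al$ large, we have a closed immersion $Z \to X_\al$ whose base change factors through compatible $U$-morphisms $g_i: \tau_{\leq n}W_i \to X_{\al,U}$. Write $\pi: X_{\al,U} \to X_\al$ for the projection. We have algebra maps $g_{i*}\cO \to \pi^*\cO_Z$, and $\colim g_{i*}\cO \cong \pi^*\cO_Z$ by (Q1). Set
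\[ \cB_i := \cO_Z \times_{\pi_*\pi^*\cO_Z} \pi_* g_{i*}\cO, \qquad Z_i := \Spec \cB_i^\circ. \]
The first projection gives $Z \to Z_i$. By adjunction $\pi^*\cB_i \to \pi^*\cO_Z$ factors through $g_{i*}\cO$, so $Z_U \to Z_{i,U}$ factors through $\tau_{\leq n}W_i$.

Since $\colim \cB_i \cong \cO_Z$, we have $\colim H^0(\cB_i^\circ) \cong H^0(\cO_Z)$. In other words, the classical truncations of the $Z_{i,U}$ are closed subspaces of $X_{\al,U}$ with intersection $\tau_{\leq 0}Z_U$. By Lemma \ref{lem:dim}, $Z_i \in \sS_d$ for large $i$, and we take $Z^+ = Z_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
First, $\sS_d$ is filtered. A finite diagram in it lifts to a diagram of closed substacks of some $X_\al$. If $\cB$ is the limit of their structure sheaves, then $\Spec \cB^\circ$ receives a cocone. Over $U$ it is supported on the union of the given substacks, so it belongs to $\sS_d$.

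We now choose small full subcategories $\sS'_d \subset \sS_d$ by induction on $d$. Start with $\sS'_{d-1}$ and the $X_\al$ of relative dimension $\leq d$. Adjoin a cocone for each finite diagram, and an object $Z^+$ for each pair $(Z,n)$ as in Lemma \ref{lem:key}. Repeat this countably many times. The result $\sS'_d$ is filtered, and its colimit $X^{(d)}$ is $d$-approximable by construction. The maps $X^{(d)} \to X^{(d+1)}$ are ind-closed immersions. Finally, the $X_\al$ are cofinal in $\bigcup_d \sS'_d$, since $\colim_\al \Map_X(Z,X_\al)$ is contractible for each of its objects $Z$. Hence $\colim X^{(d)} \cong X$.
\end{proof}

\section{Ind-proper $!$-pullback}\label{sec:shriek}

Here we prove Theorem \ref{thm:main}. We treat bounded below sheaves over a geometric base first, then the general case, and finally the converse.

\subsection{Bounded below sheaves}

The first step needs no finite presentation hypothesis.

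\begin{Lemma}\label{lem:bcplus}
In \eqref{eq:square}, suppose $Y, Y' \in \GStk^+$ and $f$ is ind-proper. Then $h'_*f'^! \to f^!h_*$ is an isomorphism on $\IndCoh(Y')^+$.
\end{Lemma}
\begin{proof}
By Lemma \ref{lem:colim}(1), this map is the colimit of the pushforwards of the corresponding maps for the terms of a presentation of $X$. So we may assume $f$ is a proper morphism of geometric stacks. All functors involved are then left bounded, and we may work in $\QCoh$. There the map is obtained by passing to right adjoints from $h^*f_* \to f'_*h'^*$, which is an isomorphism by (Q1).
\end{proof}

We treat the remaining compatibilities together. Let $h: Y' \to Y$ be a morphism in $\GStk^+$, and write $V' := V \times_Y Y'$ for $V$ over $Y$. We consider functors $H_V: \IndCoh(V) \to \IndCoh(V')$ of one of two kinds.
\begin{enumerate}
\item[(a)] The morphism $h$ is of finite Tor-dimension, and $H_V$ is pullback along $V' \to V$.
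\item[(b)] The ring $k$ is ordinary of finite global dimension, $Y' = Y \times Z$ with $Z \in \GStk^+$, and $H_V = - \boxtimes \cF$ with $\cF \in \IndCoh(Z)^+$.
\end{enumerate}
By Section \ref{sec:indcoh}, $H_V$ is natural with respect to pushforward in $V$. There is an $e$, independent of $V$, such that $H_V$ takes degrees $\geq 0$ to degrees $\geq -e$. This holds for truncated geometric $V$, and then in general by Lemma \ref{lem:colim}(1).

Let $g: V \to T$ be an ind-proper morphism over $Y$, and $\cG = \{\cG_j\}$ a filtered diagram in $\IndCoh(T)$. We write
\[ C_g(\cG) := \mathrm{cofib}\Big( \colim_j H_V\, g^!(\cG_j) \to g'^! H_T(\colim_j \cG_j) \Big) \in \IndCoh(V'). \]
A morphism $a: V_1 \to V_2$ over $T$ induces a map $a'_*C_{g_1}(\cG) \to C_{g_2}(\cG)$ via the counit, compatibly with composition. If $V \cong \colim V_s$ along ind-closed immersions, Lemma \ref{lem:colim}(1) gives
\begin{equation}\label{eq:Ccolim}
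C_g(\cG) \cong \colim_s i'_{s*} C_{g_s}(\cG).
\end{equation}

\begin{Proposition}\label{prop:defect}
If $f: X \to Y$ is ind-proper and almost finitely presented, then $C_f(\cG) \cong 0$ for every filtered diagram $\cG$ in $\IndCoh(Y)^{\geq 0}$.
\end{Proposition}

As before, we fix a flat cover $\pi: U = \Spec A \to Y$.

\begin{Lemma}\label{lem:defectaffine}
If $f: X \to Y$ is $d$-approximable, then $C_{f_U}(\cG) \cong 0$ for every filtered diagram $\cG$ in $\IndCoh(U)^{\geq 0}$.
\end{Lemma}
\begin{proof}
Let $w: W \to U$ be proper, almost finitely presented, and of relative dimension $\leq d$. Write $t: \tau_{\leq n}W \to W$ for the inclusion. We claim that $C_{wt}(\cG)$ lies in degrees $\geq n-d-e$.

By Lemma \ref{lem:dim}, $!$-pullback along $w$, $wt$, and their base changes lowers degrees by at most $d$. So we may compute in $\QCoh$, where $C_w(\cG) \cong 0$ by (Q2) and (Q3). We have $t_*t^! \cong \cHom(t_*\cO,-)$, and the fiber of $\cO \to t_*\cO$ lies in degrees $\leq -n-1$. Hence the cofiber of the counit $t_*t^! \to \id$ takes degrees $\geq m$ to degrees $\geq m+n+1$, and likewise for $t'$. Apply this to the source and to the target of the map defining $C_w(\cG)$. It follows that $t'_*C_{wt}(\cG) \to C_w(\cG) \cong 0$ has fiber in degrees $\geq n-d-e$. The claim follows because $t'$ is affine.

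Now let $X \cong \colim Z_s$ be as in Definition \ref{def:approx}. By \eqref{eq:Ccolim}, $C_{f_U}(\cG)$ is the filtered colimit of the contributions of the $Z_{s,U}$. For all large $n$, the map from each contribution to the colimit factors through the pushforward of some $C_{wt}(\cG)$. This lies in degrees $\geq n-d-e$, since pushforward is left t-exact. So each such map is zero on all cohomology objects, and the cohomology objects of $C_{f_U}(\cG)$ vanish. The contributions are uniformly bounded below by Lemma \ref{lem:dim}, hence $C_{f_U}(\cG)$ is bounded below. By right completeness it is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:defect}]
By Proposition \ref{prop:approx} and \eqref{eq:Ccolim} we may assume $f$ is $d$-approximable. By Lemmas \ref{lem:dim} and \ref{lem:colim}(1), $f^!$ and $f'^!$ then lower degrees by at most $d$. So $C_f$ is a left bounded exact functor on the category of diagrams of a fixed shape, with the pointwise t-structure.

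Apply Lemma \ref{lem:bcplus} to $f$ and $\pi$, and to $f'$ and $U' \to Y'$. Together with naturality of $H$, this identifies $C_f(\pi_*\pi^*\cG)$ with the pushforward of $C_{f_U}(\pi^*\cG)$ along $X'_U \to X'$. This vanishes by Lemma \ref{lem:defectaffine}, so $C_f \cong 0$ by Lemma \ref{lem:dev}.
\end{proof}

\subsection{Continuity and base change}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)--(4)]
Suppose first that $Y \in \GStk^+$. Proposition \ref{prop:defect} with $h = \id$ says that $f^!$ is almost continuous. Since $f_*$ is left t-exact, $f^!$ is continuous by Proposition \ref{prop:cont}. If also $Y' \in \GStk^+$, both sides of the map in (2) are then continuous. It is an isomorphism by Lemma \ref{lem:bcplus} and Proposition \ref{prop:univ}.

In general, let $Y \cong \colim Y_\al$ be a presentation. Then $X \cong \colim X \times_Y Y_\al$, and $f_*$ is the colimit of the pushforwards along the base changes $f_\al$. By the first paragraph, Lemma \ref{lem:colim}(2) applies. This proves (1), and proves (2) when $h$ is one of the maps $i_\al: Y_\al \to Y$.

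For arbitrary $h$, both sides of (2) are now continuous. So it suffices to check (2) on sheaves pushed forward along $j_\be: Y'_\be \to Y'$, for a presentation $Y' \cong \colim Y'_\be$. We know (2) for $f'$ and $j_\be$. We also know it for $f$ and $hj_\be$, since the latter factors as $Y'_\be \to Y_\al \to Y$. The claim follows by pasting.

The functors in (3) and (4) are continuous by (1), in the case of (4) also in the variable $\cF$. They commute with pushforward by (2) and Section \ref{sec:indcoh}. By pasting we may therefore assume $Y$ and $Z$ are truncated geometric stacks, and then so is $Y'$. By Proposition \ref{prop:univ} we may further assume all sheaves are bounded below. The claims are now Proposition \ref{prop:defect} for a constant diagram.
\end{proof}

\subsection{Almost finite presentation}

We prove the converse by cutting $X$ down to the part which is finite over the base. In the next two lemmas $Y = \Spec A$ is a truncated affine scheme.

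\begin{Lemma}\label{lem:finitepart}
Let $X \cong \colim X_\al$ be ind-proper over $Y$. There is an ind-closed immersion $T \to X$ which is an almost finitely presented monomorphism, with the following property. For truncated $R$, a map $\Spec R \to X$ factors through $T$ if and only if it factors through some $X_\al$ with image in a closed subset having finite fibers over $Y$.
\end{Lemma}
\begin{proof}
Let $K \subset |X_\al|$ be closed with quasi-compact complement. Let $\widehat X_{\al,K} \subset X_\al$ be the subfunctor of points with image in $K$. We first show that it is ind-geometric. Choose a connective perfect complex $P$ and a map $\sigma: P \to \cO_{X_\al}$ with zero locus $K$. Let $V_m := \Spec(\cO \otimes_{\Sym(P^{\otimes m})} \cO)$ be the closed subspace parametrizing null-homotopies of $\sigma^{\otimes m}$. Tensoring with $\sigma$ gives maps $V_m \to V_{m+1}$.

For truncated $R$, the fiber of $\colim V_m(R)$ over $x \in X_\al(R)$ is the space of paths from the class of $\sigma$ to $0$ in $\colim_m \Map(x^*P^{\otimes m},R)$. If $x$ does not land in $K$, this is empty. If it does, some tensor power of $x^*\sigma$ factors through $\tau^{\leq -1}R$, so a further power is null because $R$ is truncated. The colimit of mapping spaces is then contractible. Thus $\widehat X_{\al,K} \cong \colim V_m$.

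Now consider the pairs $(\al,K)$ as above in which $K$ has finite fibers over $Y$. By Lemma \ref{lem:dim}(1), every closed subset of $X_\al$ with finite fibers lies in such a $K$. Hence these pairs form a filtered system, and $T := \colim \widehat X_{\al,K}$ is an ind-closed subfunctor of $X$ with the stated points. If $R \cong \colim R_j$ and a point of $X_\al(R_j)$ lands in $K$ over $R$, then it does so at a finite stage, because the complement of $K$ is quasi-compact. So $T \to X$ is almost finitely presented.
\end{proof}

\begin{Lemma}\label{lem:indfinite}
Let $g: T \to Y$ be ind-proper, and suppose $T$ has a presentation $\colim \Spec B_s$ by affine schemes. If $g^!$ is continuous, then $g$ is almost finitely presented.
\end{Lemma}
\begin{proof}
On $\Mod_A^+$ we have $g_*g^! \cong \colim_s \Hom_A(B_s,-)$, and this functor is left t-exact and almost continuous. Composing it with itself shows that
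\begin{equation}\label{eq:powers}
\colim_s \Hom_A(B_s^{\otimes m},-)
\end{equation}
is almost continuous for every $m$, with tensor powers taken over $A$.

We show by induction on $n$ that $T(R) = \colim_s \Map_{\CAlg_A}(B_s,R)$ preserves filtered colimits of $n$-truncated $A$-algebras. For $n = 0$, the set of algebra maps $B_s \to R$ is a finite limit of the sets of module maps $B_s^{\otimes m} \to R$ with $m \leq 2$. So the claim follows from \eqref{eq:powers}.

For $n>0$ we have $R \cong \bar R \times_{\bar R \oplus N} \bar R$ functorially, where $\bar R = \tau_{\leq n-1}R$ and $N = H^{-n}(R)[n+1]$. Since $T$ preserves fiber products of rings, by induction it suffices to consider the fibers of $T(\bar R \oplus N) \to T(\bar R)$. That is, given a map $B_{s_0} \to \bar R$, we must show that
\[ N \mapsto \colim_{s \geq s_0} \Map_{B_s}(L_{B_s/A},N) \]
preserves filtered colimits of connective $(n+1)$-truncated $\bar R$-modules.

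Let $S^l \otimes B_s$ denote the tensor of $B_s$ with the $l$-sphere in $\CAlg_A$, and let $I_s$ be the fiber of its augmentation to $B_s$. The module $I_s$ is $l$-connective, and the natural map $I_s \to L_{B_s/A}[l]$ has $2l$-connective fiber by \cite[Thm.\ 7.4.3.1]{HA}. For $l \gg n$ we thus have $\Map_{B_s}(L_{B_s/A},N) \cong \Map_{B_s}(I_s,N[l])$. Now $I_s$ is naturally a summand of the $B_s$-module $S^l \otimes B_s$. A finite simplicial model of $S^l$ writes the latter as a geometric realization of modules $B_s \otimes_A B_s^{\otimes m}$. Totalizations of uniformly truncated spaces commute with filtered colimits, so the claim again follows from \eqref{eq:powers}.
\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{thm:main}]
We show that the fiber of \eqref{eq:afp} over a given point is contractible. After base change we may assume that $Y = \Spec R_0$, that the $R_j$ are $R_0$-algebras, and that the point is a map $x: \Spec R \to X_\al$ over $Y$.

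The graph of $x$ in $X_\al \times_Y \Spec R$ is a section of a separated morphism of finite type. It is therefore closed with quasi-compact complement, so it is the preimage of a closed subset $K$ of some $X_\al \times_Y \Spec R_j$. The locus in $\Spec R_j$ over which $K$ has infinite fibers is closed and has empty preimage in $\Spec R$. Its preimage is then empty at a finite stage. After a further base change we may thus assume that $x$ factors through the subfunctor $T$ of Lemma \ref{lem:finitepart}.

By part (1), $!$-pullback along $T \to X$ is continuous. By hypothesis, so is $!$-pullback along $X \to Y$, and hence along $T \to Y$. The terms of a presentation of $T$ are proper with finite fibers over $Y$, hence affine. So $T \to Y$ is almost finitely presented by Lemma \ref{lem:indfinite}. Since $T \to X$ is almost finitely presented too, the fibers of \eqref{eq:afp} over $x$ for $X$ and for $T$ agree, and the latter is contractible.
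\end{proof}

Lemma \ref{lem:bcplus} might suggest that (2) holds for all ind-proper morphisms. It does not.

\begin{Example}\label{ex:bc}
Let $k$ be a field and $R = k \oplus V$, where $V^2 = 0$ and $V$ has basis $x_0,x_1,\dotsc$. Let $f = h$ be the closed immersion $\Spec k \to \Spec R$, and set $\Sigma := \bigoplus_{n \geq 1} k[n]$ in $\IndCoh(\Spec R)$.

The extension $0 \to V \to R \to k \to 0$ gives a map $k \to V[1]$, and composition with it induces isomorphisms $\Ext^i_R(V,k) \cong \Ext^{i+1}_R(k,k)$ for $i \geq 0$. Choose nonzero classes $c_i \in \Ext^i_R(k,k)$. The composite
\[ k \to V[1] \cong \bigoplus_{i \geq 0} k[1] \xrightarrow{\ \oplus c_i\ } \Sigma \]
has nonzero component in every summand. Hence $\bigoplus f^!(k[n]) \to f^!(\Sigma)$ is not an isomorphism.

On the other hand, let $\cF := \bigoplus_{n \geq 1} k[n] \cong \prod_{n \geq 1} k[n]$ in $\IndCoh(\Spec k)$. Since $f'_*$ is t-exact, Lemma \ref{lem:sumprod} gives $f'^!(\cF) \cong \prod f'^!(k[n]) \cong \bigoplus f'^!(k[n])$. By Lemma \ref{lem:bcplus}, the map $h'_*f'^!(\cF) \to f^!h_*(\cF)$ is then identified with $\bigoplus f^!(k[n]) \to f^!(\Sigma)$. So it is not an isomorphism.
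\end{Example}

\section{External products and sheaf Hom}\label{sec:hom}

In this section $k$ is an ordinary ring of finite global dimension. Let $Z$ be a reasonable ind-geometric stack and $\cF \in \Coh(Z)$. As in \cite[Sec.\ 7]{CW}, write $e_{\cF,X}^R$ for the right adjoint of
\[ e_{\cF,X} := - \boxtimes \cF: \IndCoh(X) \to \IndCoh(X \times Z). \]
The following removes the coherence hypotheses from \cite[Props.\ 7.44, 7.48, 7.54]{CW}.

\begin{Proposition}\label{prop:eR}
For every ind-geometric stack $X$, the functor $e^R_{\cF,X}$ is continuous. The following Beck--Chevalley maps are isomorphisms:
\begin{enumerate}
\item $f_*e^R_{\cF,X} \to e^R_{\cF,Y}(f \times \id_Z)_*$, for any morphism $f: X \to Y$ in $\indGStk$;
\item $h^*e^R_{\cF,Y} \to e^R_{\cF,X}(h \times \id_Z)^*$, for any $h: X \to Y$ of finite Tor-dimension;
\item $\cF' \boxtimes e^R_{\cF,X}(-) \to e^R_{\cF,Z' \times X}(\cF' \boxtimes -)$, for any $Z' \in \indGStk$ and $\cF' \in \IndCoh(Z')$.
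\end{enumerate}
\end{Proposition}
\begin{proof}
Write $\cF \cong i_*\cF_0$, where $i: Z_0 \to Z$ is a term of a reasonable presentation and $\cF_0$ is coherent. Then $e^R_{\cF,X} \cong e^R_{\cF_0,X}(\id_X \times i)^!$, and $\id_X \times i$ is ind-proper and almost finitely presented. By Theorem \ref{thm:main} we may therefore assume $Z \in \GStk^+$.

Suppose first that all the stacks are in $\GStk^+$. On bounded below sheaves $e^R_{\cF,X}$ agrees with its quasi-coherent counterpart, which is almost continuous \cite[Props.\ 7.7, 7.39]{CW}. It is thus continuous by Proposition \ref{prop:cont}, and by Proposition \ref{prop:univ} we may check (1)--(3) in $\QCoh^+$. There (1) is obtained by passing to right adjoints from $(f \times \id_Z)^*e_{\cF,Y} \cong e_{\cF,X}f^*$, while (2) and (3) are \cite[Props.\ 7.8, 7.15]{CW}.

For a presentation $X \cong \colim X_\al$ we have $e_{\cF,X} \cong \colim e_{\cF,X_\al}$. By the previous paragraph Lemma \ref{lem:colim}(2) applies. So $e^R_{\cF,X}$ is continuous, and (1) holds for the maps $X_\al \to X$. All functors in (1)--(3) are now continuous, so it suffices to check the claims on sheaves pushed forward from terms of presentations. By pasting, this reduces them to the previous paragraph.
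\end{proof}

For reasonable $X$ and $\cF \in \Coh(X)$, sheaf Hom is defined in \cite{CW} by $\cHom(\cF,-) := e^R_{\cF,X}\Delta_{X*}$. We obtain Grothendieck duality in the form of \cite[Prop.\ 7.52]{CW}, where $X$, $Y$, and their three pairwise products are assumed coherent.

\begin{Corollary}
Let $X$ be reasonable and $\cF \in \Coh(X)$. Then $\cHom(\cF,-)$ is continuous. If $f: X \to Y$ is an ind-proper, almost finitely presented morphism to a reasonable stack, then
\[ f_*\cHom(\cF,f^!\cG) \to \cHom(f_*\cF,\cG) \]
is an isomorphism for all $\cG \in \IndCoh(Y)$.
\end{Corollary}
\begin{proof}
Continuity follows from Proposition \ref{prop:eR}. The displayed map is by definition the composite
\[ f_*e^R_{\cF,X}\Delta_{X*}f^! \to e^R_{\cF,Y}(f \times \id_X)_*\Delta_{X*}f^! \to e^R_{\cF,Y}(\id_Y \times f)^!\Delta_{Y*} \cong e^R_{f_*\cF,Y}\Delta_{Y*}. \]
The first arrow is an isomorphism by Proposition \ref{prop:eR}(1). The second is one by Theorem \ref{thm:main}(2), since $f$ is the base change of $\id_Y \times f$ along $\Delta_Y$.
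\end{proof}

\section{Dualizability}\label{sec:dual}

We now prove Theorem \ref{thm:dual}, by exhibiting $\IndCoh(X)$ as a retract of the compactly generated category $\sE$ of Section \ref{sec:univ}.

\subsection{Locally coherent stacks}

Let $X \in \GStk^+$, and let $\pi: U = \Spec A \to X$ be a flat cover with $A$ coherent. Apply the construction of Section \ref{sec:univ} to $\IndCoh(X)$ and $\IndCoh(U)$, choosing $\kappa$ so that $\pi^*$ and $\pi_*$ preserve $\kappa$-compact objects. We obtain t-exact adjoint functors $\pi^*: \sE_X \rightleftarrows \sE_U: \pi_*$ compatible with the functors $q$. The cofiber of the unit is left t-exact, since it is so on $\sB_X$.

Since $A$ is coherent, $\IndCoh(U) \cong \Ind(\Coh(U))$ compatibly with t-structures \cite[Prop.\ 5.30]{CW}. The inclusion $\Coh(U) \subset \sB_U$ thus extends to a fully faithful t-exact functor $s: \IndCoh(U) \to \sE_U$, which is left adjoint to $q$. Let $\sL \subset \sE_X$ consist of those $E$ for which $\pi^*E$ is in the image of $s$. This is a stable subcategory closed under colimits and truncations.

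\begin{Lemma}\label{lem:section}
The functor $q$ restricts to an equivalence $\sL^+ \cong \IndCoh(X)^+$.
\end{Lemma}
\begin{proof}
Let $E \in \sL$ and $K \in \sE_X^+ \cap \ker q$. We claim $\Hom(E,K) \cong 0$. By right completeness we may assume $E$ is bounded above, so that $\Hom(E,-)$ is left bounded. We have $\Hom(E,\pi_*\pi^*K) \cong \Hom(\pi^*E,\pi^*K) \cong 0$, since $s$ is left adjoint to $q$. The claim follows from Lemma \ref{lem:dev} applied to $\ker q$.

For $E' \in \sE_X^+$, the unit $E' \to rq(E')$ has fiber in $\sE_X^+ \cap \ker q$. Hence $\Hom(E,E') \cong \Hom(qE,qE')$, and $q$ is fully faithful on $\sL^+$. Its image is then closed under extensions and uniformly bounded below filtered colimits. So it remains to lift each $\cF \in \QCoh(X)^\heartsuit$.

On hearts, $\pi^*$ is exact and faithful, both for $\sE$ and for $\QCoh$. By Beck's theorem the two hearts over $X$ are the categories of coalgebras for the comonads $\Theta = \pi^*\pi_*$. Let $\rho: M \to \Theta M$ be the coalgebra $M = \pi^*\cF$. Since $q\Theta sM \cong \Theta M$, by adjunction there is a unique map $sM \to \Theta sM$ whose image under $q$ is $\rho$. The coalgebra identities for it are equalities between maps out of $sM$. They can therefore be checked after applying $q$, where they hold. This coalgebra defines $E \in \sL^\heartsuit$ with $qE \cong \cF$.
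\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Suppose first that $X \in \GStk^+$. The inverse of the equivalence in Lemma \ref{lem:section} is an exact, almost continuous functor $\IndCoh(X)^+ \to \sE_X$. By Proposition \ref{prop:univ} it extends to a colimit-preserving section of $q$. So $\IndCoh(X)$ is a retract in $\PrL$ of a compactly generated stable category, hence is dualizable \cite[Prop.\ D.7.3.1]{SAG}.

In general, $\IndCoh(X)$ is a colimit of such categories. The transition functors have continuous right adjoints by Theorem \ref{thm:main}(1), so the colimit is dualizable \cite[Ch.\ 1, Prop.\ 6.3.4]{GR17}.

Now let $X \in \GStk^+$ again. If $X$ is coherent, $\IndCoh(X)$ is compactly generated by \cite[Prop.\ 5.30]{CW}. Conversely, suppose it is compactly generated. The functor $\pi^*$ preserves compact objects, since its right adjoint $\pi_*$ is continuous \cite[Prop.\ 5.32]{CW}. So compact objects of $\IndCoh(X)$ have coherent cohomology sheaves. Writing an object of the heart as a filtered colimit of compact objects and applying $H^0$, we find that it is a filtered colimit of coherent sheaves in the heart. These are compact there \cite[Prop.\ 9.1.5.1]{SAG}, so $X$ is coherent.
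\end{proof}

\subsection{Examples}

In both examples $k$ is a field. The first is the Betti stack of an interval, in the sense of Clausen and Scholze.

\begin{Example}\label{ex:betti}
Choose a continuous surjection $S \to [0,1]$ from a profinite set. Let $A$ and $\Gamma$ be the rings of locally constant $k$-valued functions on $S$ and $S \times_{[0,1]} S$. The ring $A$ is absolutely flat, hence coherent, and $\Spec \Gamma \rightrightarrows \Spec A$ is a flat affine groupoid. Its quotient $X$ is a locally coherent geometric stack \cite[Sec.\ 9.3.1]{SAG}.

A finite-type ideal of $\cO_X$ corresponds to a clopen subset of $S$ which is a union of fibers. Since $[0,1]$ is connected, such an ideal is $0$ or $\cO_X$. So the nonzero proper ideal of functions vanishing over $0 \in [0,1]$ receives no nonzero map from a finitely presented sheaf. Thus $X$ is not coherent, and $\IndCoh(X)$ is dualizable but not compactly generated.
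\end{Example}

\begin{Example}\label{ex:nondual}
Let $R$ be the ring of Example \ref{ex:bc}. We claim that $\IndCoh(\Spec R)$ is not dualizable. Say that an $R$-module $N$ is \emph{good} if $\bigoplus_{n \geq 1} N[n] \to \prod_{n \geq 1} N[n]$ is an isomorphism in $\IndCoh(\Spec R)$. Good modules are closed under retracts and under cokernels of injections.

The module $k$ is not good. To see this, push forward to $R_0 = k[x_0]/(x_0^2)$, where $k$ is compact. It follows that all but finitely many components of a map $k \to \bigoplus k[n]$ have zero image in $\Ext^n_{R_0}(k,k)$. But $\Ext^n_R(k,k)$ surjects onto this nonzero group for every $n$, because $R_0$ is a retract of $R$. So some map $k \to \prod k[n]$ does not lift to the sum.

Suppose the category were dualizable. Then products would distribute over filtered colimits \cite[Sec.\ 1]{Efi24}. Let $E = \Hom_k(R,k)$ and $N = E^{\oplus \mathbb{N}} = \colim_j E^{\oplus j}$. Each $E^{\oplus j}$ is injective, so Lemma \ref{lem:sumprod} gives
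\[ \prod_n N[n] \;\cong\; \colim_{(j_n)} \prod_n E^{\oplus j_n}[n] \;\cong\; \colim_{(j_n)} \bigoplus_n E^{\oplus j_n}[n] \;\cong\; \bigoplus_n N[n]. \]
Thus $N$ is good. It embeds in the injective module $\Hom_k(R,k^{\oplus \mathbb{N}})$, which is good by Lemma \ref{lem:sumprod}. The cokernel $\Hom_k(V,k^{\oplus \mathbb{N}})/(V^*)^{\oplus \mathbb{N}}$ is then good. It is nonzero and killed by $V$, so it has $k$ as a retract. This is a contradiction.
\end{Example}

\end{document}
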